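# A complete test for local Monte Carlo updates: Schwinger-Dyson bounds on the bias in the Ising model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that finitely many Schwinger-Dyson equations bound the error of every observable in a simulation of the Ising model whose update, faulty random numbers included, is an unknown local rule. The number of equations and the constants in the bound do not depend on the lattice size. This holds in every dimension and at every temperature, including the critical one. A sufficiently long run is unlikely to pass the test while an observable is wrong by more than a bounded number of heat-bath error bars. We also show that fewer equations do not suffice, and that the bias is not in general a shift of the coupling.

## I. Introduction

A pseudo random number generator can spoil a Monte Carlo simulation without leaving a trace in the error bars. Shift-register generators give wrong results for the two dimensional Ising model with Wolff's algorithm [1], and their triplet correlations also bias local updates [2]. Since an exact solution is seldom available, Ballesteros and Martín-Mayor [3] proposed monitoring two Schwinger-Dyson quantities, $A_1$ and $A_2$, and found numerically that these reveal the bias. Assuming that a bad generator merely shifts the coupling $\beta$, they also proposed that

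$$\Delta O\approx-\frac{\partial_\beta\langle O\rangle}{4\langle E\rangle}\,\Delta A_1 , \tag{1}$$

where $\Delta$ denotes the bias and $E$ the energy per site. They noted that a proof of such a relation would guarantee the accuracy of all observables, and that they knew of no test with this property. Identities of this kind are now a standard check [4]. Passing them is not a guarantee by itself: Ossola and Sokal [5] met biased simulations that satisfied all the Fortuin-Kasteleyn identities they monitored.

Later work offers guarantees of several kinds. Stein discrepancies can distinguish any distribution from the exact one, but they do so by combining exponentially many equations [6]. The related bias bounds require the full conditional probabilities, and have size-independent constants under a high-temperature condition [7]. The equations in a fixed window confine an observable to an interval, which shrinks only when the window grows [8]. Without structural assumptions, finite lists of diagnostics have blind spots [9]. Local measurements do suffice if the sampled distribution is known to be a Gibbs distribution with local interactions [10]. However, a faulty update usually violates detailed balance, and its stationary distribution need not have that form. Finally, the bias can be bounded from the transition probabilities, if these are known or estimated [11].

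In this paper we assume locality of the *update* and assume nothing about the distribution that it produces. We show that a finite, size-independent set of equations then bounds every observable, to arbitrary precision and linearly in the residual. This is the guarantee asked for in Ref. [3], for local algorithms.

The proof starts from a discrete-time form of Yau's entropy inequality and of its exponential-moment version [12]. The source term of that inequality turns out to be one of the measured residuals. A further local inequality, Eq. (15), converts the resulting square-root bound into a linear one.

## II. The Equations

Consider the Hamiltonian $H=-\beta\sum_{\langle x,y\rangle}\sigma_x\sigma_y$, with $\beta>0$, on a periodic lattice of volume $V=L^D$. Let $\mu\propto e^{-H}$ be the exact distribution, $\langle f\rangle$ its mean value and $\|f\|^2=\langle f^2\rangle$. We write $|f|_\infty$ for the maximum of $|f|$, $f_x$ for the translate of $f$ by $x$, and $[f]=V^{-1}\sum_xf_x$. The sum of the neighbors of $\sigma_x$ is $S_x$, so that $E=[\sigma_0S_0]/2$.

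Let $\sigma^F$ be the configuration $\sigma$ with the spins in the set $F$ reversed, and define

$$\nabla_Ff(\sigma)=f(\sigma^F)-f(\sigma),\qquad \nabla_F^*f(\sigma)=\frac{\mu(\sigma^F)}{\mu(\sigma)}f(\sigma^F)-f(\sigma). \tag{2}$$

Let $\Pi_B$ be the exact average over the spins in $B$, the others being fixed. It is an orthogonal projection for $\|\cdot\|$. The change of variables $\sigma\to\sigma^F$ gives

$$\Pi_B(g\,\nabla_F^*f)=\Pi_B(f\,\nabla_Fg),\qquad F\subset B. \tag{3}$$

Taking $g=1$ yields the Schwinger-Dyson equations $\langle\nabla_F^*f\rangle=0$. The quantities of Ref. [3] are $A_1=1+[\nabla_0^*1]$ and $A_2=-[\nabla_0^*(\sigma_0S_0)]$.

We now describe the simulation. Let $B_r=\{-r,\dots,r\}^D$, with $r\ge1$. A *rule of range $r$* is an array $k=(k_F)$ indexed by the nonempty sets $F\subset B_{r-1}$. The entry $k_F$, a function of the spins in $B_r$, is the probability of reversing exactly the set $F$. In each step the rule is applied around an independent, uniformly chosen site (ordered sweeps are treated later). The transition operator is

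$$K=1+\frac1V\sum_x\mathcal L_x,\qquad \mathcal L_xh=\sum_F(k_F)_x\,\nabla_{x+F}h . \tag{4}$$

We require that changing nothing, and reversing the central spin alone, each have probability at least $\kappa>0$. The heat bath satisfies this, and so does Metropolis if proposals are skipped with a fixed probability. There is then a unique stationary distribution $\nu$, and it is positive.

A step may run any program inside the window, using a batch of $m$ random numbers. The batches are independent, but the joint law within a batch is arbitrary and unknown. Programming errors are also allowed. The rule need not satisfy detailed balance or be close to a correct one.

By Eq. (3),

$$\langle Kh\rangle=\langle(1+\Psi)h\rangle,\qquad \Psi=[\psi],\qquad \psi=\sum_F\nabla_F^*k_F . \tag{5}$$

Thus $\nu=\mu$ exactly when $\Psi=0$. This is the global balance condition, which irreversible rules can satisfy [13].

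Let $\mathcal K$ be any linear space of arrays known to contain $k$, for instance the space of all of them. The map $k\mapsto\psi$ is linear. Choose $k^1,\dots,k^n\in\mathcal K$, with images $\psi^1,\dots,\psi^n$, so that the functions $I_j=[\psi^j]$ form a basis for the functions $[\psi]$ arising from $\mathcal K$. **The test consists of the $n$ equations $\langle I_j\rangle=0$.** For the actual rule,

$$\Psi=\sum_j\theta_jI_j,\qquad \delta=\Big(\sum_j\theta_j^2\Big)^{1/2}. \tag{6}$$

The unknown number $\delta$ measures the harmful part of the defect.

We take $L\ge8r+3$. The choice of the $k^j$ is then independent of $L$. Indeed, $[\psi]$ is translation invariant and has zero mean, so it vanishes if and only if

$$\phi=V\nabla_0[\psi]=\sum_{x\in B_r}\nabla_0\psi_x \tag{7}$$

vanishes. This is a function of the spins in $B_{2r}$, and it is the same for all such $L$.

From now on, $c$ and $C$ denote positive constants that may change from line to line. They depend only on $D,\beta,r,\kappa$ and the $k^j$. The functions (7) built from the $\psi^j$ are linearly independent, so the actual rule satisfies $c\delta\le|\phi|_\infty\le C\delta$. In particular, $\delta\le C$.

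The test can be small. Suppose that the program compares each random number with a fixed list of thresholds. The rule is linear in the law of the batch. If its density is a sum of terms involving at most three numbers each, at unknown lags, then $n=O(m^3)$.

A simpler case is a single-spin rule given by an unknown function of $\sigma_0S_0$, as produced by independent numbers with a nonuniform law. Then $\psi$ is a combination of

$$a_j=e^{-4\beta j}\,\mathbf 1\{\sigma_0S_0=2j\}-\mathbf 1\{\sigma_0S_0=-2j\},\qquad j=1,\dots,D .$$

The $[a_j]$ are independent. To see this, take $L$ divisible by 4 and a product of one dimensional profiles, constant along $j$ axes and repeating $++--$ along the others. This configuration has $\sigma_xS_x=2j$ everywhere. Hence $n=D$. Moreover,

$$A_1-1=\sum_j(1-e^{4\beta j})[a_j],\qquad A_2=\sum_j2j(1+e^{4\beta j})[a_j].$$

The ratio of the coefficients, $-2j\coth 2\beta j$, is strictly monotone in $j$. For this class of defects, the two equations of Ref. [3] are therefore our whole test in two dimensions. In three dimensions one more is needed.

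## III. Analytical results

We measure errors against the ideal heat bath, $K_{\rm hb}=V^{-1}\sum_x\Pi_x$, whose Dirichlet form is

$$\mathcal E(h)=\frac1V\sum_x\|h-\Pi_xh\|^2 .$$

Its relaxation time $\tau$, counted in steps, is the smallest constant with $\operatorname{Var}h\le\tau\mathcal E(h)$. Taking $h=\sigma_0$ shows that $\tau\ge V$.

We subtract from each observable its exact mean, so that $\langle O\rangle=0$, and set

$$b_O=|O|_\infty,\qquad s_O^2=\big\langle O\,(1+K_{\rm hb})(1-K_{\rm hb})^{-1}O\big\rangle .$$

Thus $s_O/\sqrt N$ is the usual asymptotic error bar of $N$ heat-bath steps with perfect random numbers.

**Theorem 1 (infinite run).** *Let $\epsilon^2=\sum_j\nu(I_j)^2$. The three numbers $\epsilon$, $\delta$ and $\mathcal E(\sqrt{\nu/\mu})^{1/2}$ are within constant factors of each other. In particular, $\epsilon=0$ if and only if $\nu=\mu$. Every observable, local or not, satisfies*

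$$|\Delta O|\le C\,(s_O\,\epsilon+b_O\tau\,\epsilon^2). \tag{8}$$

**Theorem 2 (finite run).** *There is a constant $C_0$ with the following property. Start from any configuration, discard at least $C_0V\tau$ steps, and let a bar denote the average over the next $N\ge C_0V\tau$ steps. For $u\ge1$ put*

$$\hat\epsilon^{\,2}=\sum_j\bar I_j^{\,2},\qquad \eta=\hat\epsilon+\sqrt{u/N}.$$

*For each observable $O$, with probability at least $1-Ce^{-u}$,*

$$\delta\le C\eta,\qquad \hat\epsilon\le C\big(\delta+\sqrt{u/N}\big), \tag{9}$$

$$|\bar O-\langle O\rangle|\le C\,(s_O\,\eta+b_O\tau\,\eta^2). \tag{10}$$

To interpret these bounds, let $Z=\sqrt N\hat\epsilon$. By Eq. (9), an unbiased rule gives $Z=O(1)$ on every lattice, while a biased one is exposed once $N\gg\delta^{-2}$.

By Eq. (10), the error of $O$ is at most $C(Z+\sqrt u)$ heat-bath error bars, plus a remainder that decays as $N^{-1/2}$ at fixed $Z$. In these units, comparison with an exact solution is at most a constant factor more sensitive than the test. The leading term is optimal up to the constant, since a perfect heat-bath run already has an error of that size.

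Each step changes a bounded number of terms in each $I_j$, so the cost per step of the measurement is independent of $L$.

Both proofs rest on four estimates.

*(i) Local identities.* If $\Pi_Bg=0$, then $\langle gh^2\rangle=\langle g(h-\Pi_Bh)(h+\Pi_Bh)\rangle$. Hence

$$|\langle gh^2\rangle|\le2|g|_\infty\|h\|\,\|h-\Pi_Bh\| . \tag{11}$$

Let $B\subset B_{4r}$. The heat bath in $B$ is irreducible for each of the finitely many boundary conditions, so $\|h-\Pi_Bh\|^2\le C\sum_{y\in B}\|h-\Pi_yh\|^2$. Averaging Eq. (11) over translations gives

$$|\langle[g]h^2\rangle|\le C|g|_\infty\|h\|\,\mathcal E(h)^{1/2}. \tag{12}$$

By Eq. (3), this applies to each $I_j$. It therefore applies to $\Psi$ with prefactor $C\delta$.

*(ii) General observables.* The following step is standard [14]. Since $K_{\rm hb}\ge0$, Cauchy-Schwarz gives $|\langle Oh\rangle|\le s_O\mathcal E(h)^{1/2}$. Splitting $h$ into its mean and the remainder, we obtain

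$$|\langle Oh^2\rangle|\le2s_O\|h\|\,\mathcal E(h)^{1/2}+b_O\tau\,\mathcal E(h). \tag{13}$$

*(iii) One step of the faulty update.* For every number $z$,

$$K\big((h-z)^2\big)(\sigma)\ge\frac\kappa V\sum_x\Big\{(h(\sigma)-z)^2+(h(\sigma^x)-z)^2\Big\}\ge\frac{\kappa}{2V}\sum_x(\nabla_xh(\sigma))^2 .$$

Take $z=Kh(\sigma)$ and average over $\mu$. Using Eq. (5) and $\|\nabla_xh\|^2\ge4\|h-\Pi_xh\|^2$, we find

$$\|Kh\|^2\le\langle(1+\Psi)h^2\rangle-2\kappa\,\mathcal E(h). \tag{14}$$

*(iv) A harmful defect is visible locally.* There are functions $G$ and $g$, bounded by $C$, such that $G$ depends only on $B_{2r}$, $\Pi_{B_{4r}}g=0$, and $Y=\sum_xG_x$ satisfies

$$(K-1)Y\ge c\,\delta+[g]\qquad\text{in every configuration.} \tag{15}$$

For $\delta=0$ take $G=g=0$. Otherwise set $G=\nabla_0^*\phi/\delta$, and write $\Pi=\Pi_{B_{4r}}$ and $\mathcal L=\sum_x\mathcal L_x$. Only sites $x\in B_{3r}$ contribute to $\mathcal LG$, and their moves stay inside $B_{4r}$. Applying Eq. (3) twice and then Eq. (7),

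$$\Pi\mathcal LG=\Pi\Big(G\sum_{x\in B_{3r}}\psi_x\Big)=\frac1\delta\,\Pi\Big(\phi\,\nabla_0\sum_{x\in B_{3r}}\psi_x\Big)=\frac{\Pi(\phi^2)}{\delta}\ge c\,\delta .$$

The inequality holds because $|\phi|_\infty\ge c\delta$ and every pattern in $B_{4r}$ has conditional probability at least $c$. Put $g=\mathcal LG-\Pi\mathcal LG$. Translation invariance gives $(K-1)Y=[\mathcal LG]$, and Eq. (15) follows.

**Proof of Theorem 1.** Let $h=\sqrt{\nu/\mu}$, so that $\|h\|=1$. By Jensen's inequality and stationarity,

$$\|Kh\|\ge\langle hKh\rangle=\sum_{\sigma,\sigma'}\nu(\sigma)K(\sigma,\sigma')\frac{h(\sigma')}{h(\sigma)}\ge e^{\nu(K\ln h)-\nu(\ln h)}=1 .$$

Equation (14) now gives $2\kappa\mathcal E(h)\le\nu(\Psi)\le\delta\epsilon$.

The left side of Eq. (15) has zero mean under $\nu$, so Eq. (12) gives $\delta\le C\mathcal E(h)^{1/2}$. Applied to the $I_j$, it also gives $\epsilon\le C\mathcal E(h)^{1/2}$. These three inequalities imply the stated equivalence, and Eq. (13) gives Eq. (8). ∎

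**Proof of Theorem 2.** We first control the thermalization. By Eqs. (12) and (14), there is $\Gamma=1+C\delta^2$ such that

$$\|Kh\|^2\le\Gamma\big(\|h\|^2-\gamma\operatorname{Var}h\big),\qquad \gamma=\frac{\kappa}{\Gamma\tau}\ge\frac c\tau .$$

Let $\rho$ and $\rho'$ be the densities of two successive configurations with respect to $\mu$. Then

$$2\|\rho'\|^2=2\langle\rho K\rho'\rangle\le\Gamma\|\rho\|^2+\Gamma^{-1}\|K\rho'\|^2 ,$$

and therefore $(1+\gamma)\|\rho'\|^2\le\Gamma\|\rho\|^2+\gamma$. For the density $\rho_t$ after $t$ steps, the number $y_t=\Gamma^{-t}\|\rho_t\|^2$ thus obeys

$$y_{t+1}-1\le\frac{y_t-1}{1+\gamma},\qquad y_0\le\frac1{\min\mu}\le e^{CV}.$$

After $N_0=\lceil CV\tau\rceil$ steps we have $y_{N_0}\le2$. We apply this to the last $N_0$ discarded steps. The density $\rho$ at the start of the measurements then satisfies $\|\rho\|^2\le2e^{C\delta^2N_0}$.

Next, suppose that a function $W$ and a number $a$ satisfy

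$$\langle Wh^2\rangle\le2\kappa\mathcal E(h)+a\|h\|^2\qquad\text{for all }h.$$

With $U=W-\Psi-a$, Eq. (14) gives $\|Kh\|^2\le\langle(1-U)h^2\rangle\le\langle e^{-U}h^2\rangle$. Hence the operator $Ke^{U/2}$ has norm at most one. The expectation of $e^{N\bar U/2}$ equals $\langle\rho\,(Ke^{U/2})^N1\rangle$, which is at most $\|\rho\|$. By Markov's inequality, with probability at least $1-e^{-u}$,

$$\bar W\le\bar\Psi+a+\frac{3u+C\delta^2N_0}{N}. \tag{16}$$

We use Eq. (16) in two ways. First, put $\zeta=\delta+\sqrt{u/N}$, and let $X$ satisfy

$$|\langle Xh^2\rangle|\le s\|h\|\mathcal E(h)^{1/2}+b\,\mathcal E(h).$$

Take $W=\Psi\pm\lambda X$ with $1/\lambda=s/\zeta+2b/\kappa$. By Eq. (12), we may take $a=C\delta^2+\lambda^2s^2/(2\kappa)\le C\zeta^2$. Thus, with probability at least $1-2e^{-u}$,

$$|\bar X|\le C\zeta^2/\lambda\le C(s\zeta+b\zeta^2). \tag{17}$$

Taking $X=I_j$ gives the second inequality in Eq. (9). Taking $X=O$ gives Eq. (10) with $\zeta$ in place of $\eta$. It remains to show that $\delta\le C\eta$.

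We use the Azuma and McDiarmid inequalities [15] in the following form. Consider a sum of $N$ martingale differences bounded by $C$, or a function of $N$ independent variables that changes by at most $C$ when one of them is changed. It deviates from its mean by more than $C\sqrt{2uN}$ with probability at most $2e^{-u}$.

The function $Y$ of Eq. (15) is bounded by $CV$ and changes by at most $C$ per step. Along the run, the sum of $(K-1)Y$ is the total change of $Y$ minus a sum of bounded martingale differences. Since $N\ge V^2$, with probability at least $1-2e^{-u}$,

$$c\,\delta\le-\overline{[g]}+C\sqrt{u/N}.$$

Now apply Eq. (16) to $W=-\lambda[g]$, with $\lambda\ge0$ and $a=C\lambda^2$. Using $\bar\Psi\le\delta\hat\epsilon$ and $2\lambda\sqrt{u/N}\le\lambda^2+u/N$, we obtain

$$c\lambda\delta\le\delta\hat\epsilon+C_1\lambda^2+Cu/N+C\delta^2N_0/N .$$

Choose $\lambda=c\delta/(2C_1)$, which is not random. If $C_0$ is large enough, the last term can be absorbed on the left. This leaves $\delta^2\le C(\delta\hat\epsilon+u/N)$, and hence $\delta\le C\eta$. ∎

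The theorem tolerates weak memory of any range. Suppose that, given the entire past, the probability of each outcome of a step is within a factor $1\pm w$ of that for some rule. The likelihood ratio of $N_0+N\le2N$ steps then has second moment at most $e^{2Nw^2}$. By Cauchy-Schwarz, every event concerning these steps satisfies

$$\mathrm{Prob}\le e^{Nw^2}\,(\mathrm{Prob}_{\rm rule})^{1/2}. \tag{18}$$

Applying Theorem 2 with $2u+2Nw^2$ in place of $u$ shows that it remains valid, with $\sqrt{u/N}$ replaced by $\sqrt{u/N}+w$.

*Ordered sweeps.* Many programs visit the lattice in a fixed order. The guarantee persists if the equations are measured in the window being updated.

Let $B\subset B_{r-1}$ be the set of spins that the rule may change, and suppose that each of its $2^{|B|}$ outcomes has probability at least $\kappa$. A sweep applies the rule at distinct sites $x_1,\dots,x_M$, in a fixed order, where the sets $x_i+B$ cover the lattice.

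Let $p$ and $p'$ be the row vectors of frequencies of the patterns seen in the window just before and just after the updates. Let $\pi$ be the matrix of $\Pi_B$ on these patterns. Each component of $p-p\pi$ or $p'-p'\pi$ is the average of a local function $a$ with $\Pi_Ba=0$, that is, a Schwinger-Dyson residual.

**Theorem 3 (sweeps).** *For runs made of whole sweeps, Theorem 2 holds with $\delta=|\psi|_\infty$ and $\hat\epsilon=|p-p\pi|+|p'-p'\pi|$. Here $O$ is measured at the end of each sweep, and $s_O^2$ is replaced by $s^2=s_O^2+V\operatorname{Var}O$.*

**Proof.** Regard the rule as a transition matrix $k(\xi,\xi')$ on patterns. Azuma's inequality gives $|p'-pk|\le C\sqrt{u/N}$ with the required probability. Also $p'\pi=p\pi$, since the spins outside $B$ are unchanged. By Eq. (3), $(p\pi k)(\xi)=(1+\psi(\xi))\,(p\pi)(\xi)$. Therefore

$$|\psi(\xi)|\,(p\pi)(\xi)\le C\eta .$$

We next show that every pattern occurs often. Attach independent labels to the steps. Each pattern on $B$ is drawn as the label with probability $\kappa$, and the step then writes that pattern. Otherwise the step uses the remaining transition probabilities.

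Any pattern $\xi$ in a given window can be forced by prescribing the labels of the at most $|B_r|$ steps that last covered its spins. Each label enters boundedly many of these events. McDiarmid's inequality gives $p(\xi)\ge\kappa^{|B_r|}-C\sqrt{u/N}$ for every $\xi$. Since $\delta\le C$, we conclude that $\delta\le C\eta$.

Now define

$$k^0(\xi,\xi')=k(\xi,\xi')-\pi(\xi,\xi')\psi(\xi')$$

if $\delta\le\kappa/2$, and $k^0=\pi$ otherwise. This is a transition matrix that preserves $\mu$. It satisfies $k^0\ge\kappa\pi/2$ and $|k-k^0|\le C\delta\,k^0$ entrywise. By Eq. (18) with $w=C\delta$, it suffices to prove the remaining bounds for $k^0$, with $\delta=0$ and with $\sqrt{u/N}$ in place of $\eta$.

Let $K_i$ apply $k^0$ at $x_i$, and let $Q_i=1-\Pi_{x_i+B}$. The operator $K_i$ commutes with $Q_i$ and fixes the functions that $Q_i$ annihilates. It is a mixture of $\Pi_{x_i+B}$, with weight $\kappa/2$, and another operator preserving $\mu$. It therefore contracts the range of $Q_i$ by a factor $1-\kappa/2$, and

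$$\|K_ih\|^2+\tfrac\kappa2\|Q_ih\|^2\le\|h\|^2,\qquad\|K_ih-h\|\le2\|Q_ih\| . \tag{19}$$

The adjoint of $K_i$ has the same properties.

Let $P$ be the operator of one sweep. We follow the proof of the detectability lemma [16]. Number the $K_i$ in the order in which they act on $h$, and put $h_0=h$, $h_i=K_ih_{i-1}$ and $q_i=\|Q_ih_{i-1}\|$. Then $\|Q_ih_i\|\le q_i$.

A later $K_j$ with a disjoint window commutes with $Q_i$ and cannot increase this norm. Any other $K_j$ increases it by at most $2q_j$. Each window meets boundedly many others, so $\sum_i\|Q_iPh\|^2\le C\sum_iq_i^2$. The covering property gives $V\mathcal E(Ph)\le|B|\sum_i\|Q_iPh\|^2$. Summing Eq. (19), we find

$$\|Ph\|^2+c_1V\mathcal E(Ph)\le\|h\|^2 . \tag{20}$$

Thus $P$ contracts functions of zero mean by $(1+c_1V/\tau)^{-1/2}$. After $C\tau$ sweeps, $\|\rho\|\le2$.

Let $a$ be one of the residual functions, placed at $x_i$. For $|\lambda|\le1$, expanding the exponential and using Eq. (11) gives

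$$\langle e^{2\lambda a}f^2\rangle\le(1+C\lambda^2)\|f\|^2+\tfrac\kappa2\|Q_if\|^2 .$$

With $f=K_ih$, Eq. (19) shows that $e^{\lambda a}K_i$ has norm at most $e^{C\lambda^2}$. This bound is trivial for $|\lambda|>1$, and it holds for $K_ie^{\lambda a}$ by taking adjoints. Multiplying along the run and using Markov's inequality gives $\hat\epsilon\le C\sqrt{u/N}$.

For the observable, take $|\lambda|\le cV/(b_O\tau)$ with $c$ small. We combine Eq. (13) with

$$e^{\lambda O}\le1+\lambda O+\lambda^2O^2,\qquad \langle O^2f^2\rangle\le2\operatorname{Var}(O)\|f\|^2+2b_O^2\tau\mathcal E(f),$$

to obtain

$$\langle e^{\lambda O}f^2\rangle\le(1+C\lambda^2s^2/V)\|f\|^2+c_1V\mathcal E(f).$$

By Eq. (20), $e^{\lambda O/2}P$ has norm at most $e^{C\lambda^2s^2/V}$. There are at least $N/V$ sweeps. Markov's inequality, optimized over the allowed $\lambda$, gives $|\bar O|\le C(s\sqrt{u/N}+b_O\tau u/N)$. ∎

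*The number of equations cannot be reduced.* We return to random site selection. Suppose that $\mathcal K$ contains an unbiased rule $k^0$ such that $k^0+\sum_jt_jk^j$ is an allowed rule for all small $t$. On a fixed lattice, $\nu$ is a smooth function of $t\in\mathbb R^n$. For any $n-1$ observables, there is therefore a direction along which all their biases are $O(|t|^2)$. Theorem 1 nevertheless gives $\epsilon\ge c|t|$. So no set of $n-1$ observables can yield a bound like Eq. (8), even if their exact means are known.

For example, flip a spin whenever a random number is below $1/(1+e^{2\beta\sigma_0S_0})$, and use independent numbers with a nonuniform law. The thresholds are distinct, so all small changes of the flip probabilities can occur, and $n=D$. For $D\ge2$ one can thus have $\Delta A_1=O(t^2)$ while some $[a_j]$ has a bias of order $t$. Equation (1) already fails for these generators.

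*The size of the window is optimal up to a factor of two.* Let $R\ge1$ and $\ell\ge2R+1$, and let $L$ be any multiple of $2\ell$. Let $J_1,\dots,J_d$ span all the functions $[\nabla_F^*f]$ with $F\subset B_{R-1}$ and $f$ depending on $B_R$. We claim that there are rules of range $2R$, arbitrarily close to the heat bath, with

$$\nu(J_1)=\dots=\nu(J_d)=0,\qquad\Delta E\ne0 . \tag{21}$$

Consider configurations with $\sigma_{x+\ell e_1}=\pm\sigma_x$ and period $\ell$ along the other axes. Let $\mu_\pm$ weight them by $\exp(\beta\ell^DE)$. These are the periodic and antiperiodic Ising models of side $\ell$. Every translate of $B_R$ fits in one cell, so $\mu_\pm(J_i)=0$.

The two energies differ, as Ginibre's duplication argument [17] shows. Write $\sigma_b$ for the product of the spins on a bond of the small lattice. Put $z_b=-1$ on the antiperiodic seam and $z_b=1$ elsewhere. Writing the second copy as $\sigma\omega$, we find that $\mu_+(E)-\mu_-(E)$ is a positive multiple of

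$$\sum_\omega\sum_b(1-z_b\omega_b)\sum_\sigma\sigma_b\exp\Big(\beta\sum_{b'}(1+z_{b'}\omega_{b'})\sigma_{b'}\Big).$$

Expanding the exponential shows that each sum over $\sigma$ is nonnegative. For $\omega\equiv1$ and $b$ on the seam it is positive, because the ends of $b$ are joined by a path that avoids the seam.

At least one of $\mu_\pm$ therefore has the wrong energy. Mix it, with a small weight, with $\mu$. The mixture is positive and satisfies Eq. (21). Among the distributions with the same means of $E$ and the $J_i$, let $\nu$ minimize the entropy relative to $\mu$. Because a positive distribution meets the constraints, the minimizer is positive, and Lagrange multipliers give

$$\nu\propto\mu\,\exp\Big(\lambda_0E+\sum_i\lambda_iJ_i\Big).$$

The single-spin heat bath for $\nu$ is a rule of range $2R$. As the mixing weight tends to zero, so does the relative entropy, and $\nu\to\mu$. This proves the claim.

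With $R=1$ and $\ell=4$, we obtain $\Delta A_1=\Delta A_2=0$ with a biased energy on each of the lattices $16^2$, $16^3$ and $24^3$ studied in Ref. [3].

## IV. Conclusions

For a local update with an unknown local defect, finitely many Schwinger-Dyson equations form a complete test. With random site selection, one needs exactly as many equations as there are independent ways of violating global balance. Their residual bounds the error of every observable through Eqs. (8) and (10). The constants are independent of the lattice size, and critical slowing down enters only through the ideal quantities $s_O$ and $\tau$. These bounds replace the coupling-shift relation (1), which may describe particular generators but is false in general.

The three theorems use neither ferromagnetism nor spin-reversal symmetry. They hold for any translation-invariant, finite-range Hamiltonian of Ising spins, once the window contains all the spins coupled to those that may be flipped.

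The results have limits. We have not estimated the constants, which may grow very quickly with $r$. The required run length exceeds the relaxation time by a factor of the volume. Cluster moves of unbounded size are not covered, although Ref. [3] observed its failures with such moves.

Finally, some restriction on the long-range correlations of the generator is unavoidable. Take a checkerboard heat bath started from the ordered configuration, with random numbers that repeat with an even period $\ell$ along each axis. It samples $\mu_+$, so it satisfies every equation that fits in one cell, although spins $\ell$ sites apart along an axis are always equal.
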